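# The integral cohomology of spherical Schubert varieties and the Peterson scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg described the complex cohomology ring of a spherical Schubert variety $X_\lambda$ in the affine Grassmannian in terms of the dual group. We describe this ring over $\mathbb Z$, with no prime excluded, by proving a Borel–Weil theorem for an integral model of the Peterson variety. We show that Ginzburg's original formula holds over a field if and only if the characteristic is zero or good. Over $\mathbb C$ we also lift the description from cohomology to sheaves, and compute all perverse cohomology sheaves of the constant sheaf of $X_\lambda$.

## 1. Introduction

Let $G$ be a split, simple, simply connected group of rank $r$ over $\mathbb Z$. (Semisimple groups are treated by taking products.) Fix opposite Borel subgroups $B=TU$ and $B^-$. Write $\Lambda$ for the weight lattice, $W$ for the Weyl group, $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, and $e_i,f_i\in\mathfrak g$ for Chevalley generators. Put $\lambda^*=-w_0\lambda$.

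Let $\mathrm{Gr}$ be the affine Grassmannian of the complex dual group $\check G$. For dominant $\lambda$, let $X_\lambda$ be the closure of the spherical orbit $\mathrm{Gr}_\lambda$, and put $d=\dim X_\lambda$. Let $\Delta(\lambda)$ be the Weyl module over $\mathbb Z$ of highest weight $\lambda$. Let $\Pi_\lambda$ be its set of weights and $v_\lambda$ a generator of its lowest weight space. A subscript $k$ denotes base change, and $V_\lambda=\Delta(\lambda)_{\mathbb C}$.

### Known results

Let $e$ be a principal nilpotent. Ginzburg [G, Theorem 1.3.2] proved
$$H^*(X_\lambda;\mathbb C)\;\cong\;U\mathfrak g^e_{\mathbb C}/\operatorname{Ann}(v_\lambda)\;\cong\;\operatorname{gr}\operatorname{Fun}(\Pi_\lambda,\mathbb C).\tag{1}$$
The first isomorphism had been conjectured by Peterson. The closest related results that I know are these.

* Bezrukavnikov–Finkelberg [BF] and Hausel [H] give equivariant descriptions over $\mathbb C$.
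* Yun–Zhu [YZ] describe the homology of the whole of $\mathrm{Gr}$ over $\mathbb Z[1/\ell]$, where $\ell\in\{1,2,3\}$ is the ratio of squared root lengths. Their equivariant theorem inverts one further integer.
* Over $\mathbb C$, Bălibanu [B1, B2] identifies the Peterson variety and its deformations with compactified centralizers, and relates these to a Rees algebra of the homology of $\mathrm{Gr}$.
* Over $\mathbb C$, cohomology vanishing on regular Hessenberg varieties is known for the structure sheaf [AFZ]. For dominant or ample line bundles it is known in the regular semisimple case of type $A$ [BHL] and in some special families [GS].
* Libedinsky–Patimo–Plaza [LPP, Theorem 1.2] compute the class of the constant sheaf of $X_\lambda$ in the spherical Hecke algebra.

### New results

Let $\chi\in\mathfrak g^*$ take the value $1$ on each $f_i$, and vanish on $\mathfrak t$ and on the other root spaces. Let $J\subset U$ be its scheme-theoretic stabilizer. Using $\mathfrak g^*$ instead of $\mathfrak g$ is what allows all primes.

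Let $\mathfrak m$ be the sum of the root spaces $\mathfrak g_{-\beta}$ with $\beta$ positive and not simple. It is $B^-$-stable. Extend elements of $\mathfrak t^*$ by zero on the root spaces. Put
$$S=\mathcal O(\mathfrak t^*)=H^*_{\check T}(\mathrm{pt};\mathbb Z),\qquad \mathcal B=G/B^-.$$
The *Peterson family* is the closed subscheme
$$\mathcal P=\{(h,gB^-):(\chi+h)(\operatorname{Ad}(g)\mathfrak m)=0\}\subset\mathfrak t^*\times\mathcal B .$$
Its fibre $\mathcal P_0$ at $h=0$ is an integral model of the Peterson variety. It meets the big cell $U\subset\mathcal B$ in $J$.

For $\lambda\in\Lambda$, let $L_\lambda$ be the line bundle on $\mathcal B$ whose local sections satisfy $s(gb)=(w_0\lambda)(b)\,s(g)$ for $b\in B^-$. For dominant $\lambda$, its global sections are the functions $g\mapsto\phi(gv_\lambda)$ with $\phi\in\Delta(\lambda)^*$.

We also need the filtration in (1) over an arbitrary field $k$. Suppose $h\in\mathfrak t_k^*$ vanishes on no coroot. The stabilizer of $\chi+h$ in $B_k$ then projects isomorphically onto $T_k$, so restriction gives a map $\mathcal O(B_k)\to k[\Lambda]$. Grade $\mathcal O(B_k)$ by height, and let $Q^m\subset k[\Lambda]$ be the image of the part of degree $\ge m$. Define $F_m\subset\operatorname{Fun}(\Pi_\lambda,k)$ as the annihilator of $Q^{m+1}\cap k\Pi_\lambda$.

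**Theorem A.** *Let $\lambda$ be dominant.*

1. *There is a natural isomorphism $H_*^{\check T}(X_\lambda;\mathbb Z)\cong H^0(\mathcal P,L_\lambda)$, and $H^m(\mathcal P,L_\lambda)=0$ for $m>0$. Both statements persist under any base change from $S$.*
2. *Let $k$ be any commutative ring. Evaluation at the identity, $\mathrm{ev}_\lambda$, generates $H^0(\mathcal P_{0,k},L_\lambda)^*$ over the distribution algebra $\operatorname{Dist}(J_k)$. As graded algebras,*
$$H^*(X_\lambda;k)\cong\operatorname{Dist}(J_k)/\operatorname{Ann}(\mathrm{ev}_\lambda).$$
3. *For any field $k$ and any $h$ as above, $H^{2*}(X_\lambda;k)\cong\operatorname{gr}^F\operatorname{Fun}(\Pi_\lambda,k)$ as graded algebras.*

The proof determines $H^m(\mathcal P,L_\lambda)$ for every $m$ and every weight $\lambda$ (Proposition 4).

**Theorem B.** *For a field $k$ the following are equivalent.*

1. *The characteristic of $k$ is zero or good for $G$.*
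2. *For every dominant $\lambda$, $H^*(X_\lambda;k)\cong\operatorname{Dist}(J_k)/\operatorname{Ann}(v_\lambda)$, where $v_\lambda\in\Delta(\lambda)_k$.*
3. *For every dominant $\lambda$, the restriction map $H^0(\mathcal B_k,L_\lambda)\to H^0(\mathcal P_{0,k},L_\lambda)$ is surjective.*

So both isomorphisms in (1) extend to good characteristic. At every bad prime the first one fails, and Theorem A supplies its replacement.

For the last result we work over $\mathbb C$. Put $\mathcal M=G\times^{B^-}\mathfrak m$ and $Y=G\times^{B^-}\mathfrak m^\perp$, with its natural map $\pi:Y\to\mathfrak g^*$. Write $\mathrm{IC}(V)$ for the perverse sheaf attached to a representation $V$, and $\mathrm{IC}_\mu=\mathrm{IC}(V_\mu)$.

**Theorem C.** *Let $\lambda$ be dominant. Under the derived Satake equivalence, the shifted dualizing complex $\omega_{X_\lambda}[-d]$ corresponds to the graded $\mathbb C[\mathfrak g^*]$-module $\Gamma(Y,L_{\lambda^*})$ with zero differential. For every $j$,*
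$${}^p\mathcal H^{-j}(\mathbb C_{X_\lambda}[d])\cong\bigoplus_{n+m=j}\mathrm{IC}\big(H^m(\mathcal B,\wedge^n\mathcal M\otimes L_{\lambda^*})\big).\tag{2}$$
*For a set $\Theta$ of non-simple positive roots, let $\langle\Theta\rangle$ be its sum. If all the weights $\lambda-\langle\Theta\rangle$ are dominant, then (2) equals $\bigoplus_{|\Theta|=j}\mathrm{IC}_{\lambda-\langle\Theta\rangle}$.*

Formula (2) gives the individual sheaves whose alternating sum is computed in [LPP]. To my knowledge, Theorems A–C are new, apart from the characteristic-zero parts covered by the works above. Ginzburg's theorem is an input to the proofs.

## 2. Results used

Iwahori orbits pave $X_\lambda$ by affine spaces. Their closures give an $S$-basis of the Pontryagin ring $\mathbf H=H^{\check T}_*(\mathrm{Gr};\mathbb Z)$, and part of this basis spans $H_*^{\check T}(X_\lambda)$.

Let $\delta\in S$ be the product of the positive coroots of $G$. The tangent weights of the cells are coroots. So, by localization, the fixed-point classes $[t^\mu]$ with $\mu\in\Pi_\lambda$ form a basis of $H_*^{\check T}(X_\lambda)[1/\delta]$.

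**Geometric Satake** [MV, Propositions 8.1 and 13.1]. Let $\mathcal I_\lambda={}^p\mathcal H^0(j_!\mathbb Z_{\mathrm{Gr}_\lambda}[d])$. Then $H^*(\mathcal I_\lambda\otimes^Lk)=\Delta(\lambda)_k$, with $v_\lambda$ in degree $-d$.

The boundary of $\mathrm{Gr}_\lambda$ has codimension at least $2$, so $\mathcal I_\lambda={}^p\mathcal H^0(\mathbb Z_{X_\lambda}[d])$. The resulting morphism $\mathbb Z_{X_\lambda}[d]\to\mathcal I_\lambda$ is an isomorphism on $\mathrm{Gr}_\lambda$. Up to sign it induces
$$\kappa_k:H^*(X_\lambda;k)\to\Delta(\lambda)_k,\qquad c\mapsto c\cup v_\lambda .$$
This map is bijective in top degree, where both sides are $H^{2d}_c(\mathrm{Gr}_\lambda;k)$. By [G], $\kappa_{\mathbb Q}$ is injective.

**The Yun–Zhu map** [YZ, §§2, 3, 5, 6]. There is a natural identification $H^*_{\check T}(\mathcal I_\lambda)=S\otimes\Delta(\lambda)$ and a graded homomorphism of Hopf $S$-algebras $\tau:S\otimes\mathcal O(B)\to\mathbf H$ with these properties.

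* **(Y1)** It sends the function $b\mapsto\phi(bv_\lambda)$ to the class in $H^{\check T}_*(X_\lambda)$ given by $c\mapsto\phi(c\cup v_\lambda)$.
* **(Y2)** It sends a character $\mu$ of $B$ to $[t^\mu]$.
* **(Y3)** Normalize the invariant form so that $d_i=(\alpha_i,\alpha_i)/2$ is $1$ for short roots. The equivariant Chern class of the determinant line bundle acts by $e+f(h)$, where $e=\sum\pm d_ie_i$, and $f(h)\in\mathfrak t_{\mathbb Q}$ is defined by $\langle\mu,f(h)\rangle=-(\mu,h)$. Over $\mathbb Q$, $\tau$ identifies $\operatorname{Spec}\mathbf H$ with the centralizer of $e+f(h)$ in $\mathfrak t^*\times B$.

The corresponding form on $\mathfrak g_{\mathbb Q}$ has $(e_i,f_i)=1/d_i$. We choose the signs of the Chevalley generators so that it identifies $e+f(h)$ with $-(\chi+h)$.

**Parity** ([AR] and [MR, §1.5]). In characteristic zero or good characteristic, the stalks of $\mathcal I_\lambda\otimes^Lk$ lie in degrees congruent to $d$ modulo $2$. This is the Mirković–Vilonen conjecture in good characteristic.

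## 3. The Peterson family

Define $i^*$ by $\alpha_{i^*}=\alpha_i^*$. We use two kinds of sections on $\mathcal P$:

* $\xi_i\in H^0(\mathcal P,L_{\omega_i})$ is the coefficient of a highest weight generator in $gv_{\omega_i}$;
* $q_i\in H^0(\mathcal P,L_{\alpha_i})$ is $(\chi+h)(\operatorname{Ad}(g)f_{i^*})$.

The second is well defined because $B^-$ acts on $f_{i^*}$ modulo $\mathfrak m$ by the character $w_0\alpha_i$. Over $\mathbb C$, Abe and Zeng [AZ] used these sections to map the Peterson variety to a toric orbifold.

Let $\mathcal P^\circ\subset\mathcal P$ be the open subscheme where $gB^-$ lies in the big cell and every $q_i$ is invertible.

**Lemma 1.** *The family $\mathcal P$ is a flat local complete intersection of relative dimension $r$ over $S$, and $\mathcal P^\circ$ is dense in every fibre. For each $i$, the sections $\xi_i$ and $q_i$ have no common zero.*

*Proof.* First take $h=0$ and work over an algebraically closed field. Suppose $uww_0B^-\in\mathcal P_0$, with $u\in U$ and $w\in W$. The functional $\chi\circ\operatorname{Ad}(u)$ kills $ww_0\mathfrak m$ and equals $1$ on each $f_i$. Hence each $w^{-1}\alpha_i$ is either positive or the negative of a simple root.

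Let $I$ be the set of indices of the second kind, and let $w_I$ be the longest element of $W_I$. Then $y=w^{-1}w_I$ sends the $\alpha_i$ with $i\in I$ to simple roots. For $j\notin I$, the root $y\alpha_j$ is congruent to $w^{-1}\alpha_j$ modulo the span of those simple roots. Since $w^{-1}\alpha_j$ is positive and outside that span, $y\alpha_j$ is positive. So $y=1$ and $w=w_I$.

Thus $\mathcal P_0$ is the union of the affine schemes $C_I=\mathcal P_0\cap Uw_Iw_0B^-/B^-$. The boundary of $C_I$ lies in the $C_{I'}$ with $I'\subsetneq I$. An irreducible affine variety of dimension $n>0$ has a boundary of dimension $n-1$ in any projective closure. Induction therefore gives $\dim C_I\le|I|$.

On the big cell we have $q_i(u)=1$. So at $h=0$ the fibre has dimension at most $r$, and the complement of $\mathcal P^\circ$ in it has dimension less than $r$.

Now let $\mathbb G_m$ act on $\mathcal P$ by $(h,x)\mapsto(t^{-1}h,\check\rho(t)x)$, where $\check\rho$ is a cocharacter of the adjoint torus. This action preserves $\mathcal P^\circ$. Fibre dimension is upper semicontinuous for proper maps, so both bounds hold for all $h$.

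Locally $\mathcal P$ is cut out by $\dim\mathcal B-r$ equations in a smooth $S$-scheme. The first bound therefore makes it a flat local complete intersection with fibres of pure dimension $r$. The second bound gives density.

The common zero locus of $\xi_i$ and $q_i$ is closed and $\mathbb G_m$-stable. If it is nonempty, it contains a fixed point $(0,w_Iw_0B^-)$. But at this point $\xi_i\ne0$ if $i\notin I$, and $q_i\ne0$ if $i\in I$. ∎

Let $\mathcal J\subset\mathfrak t^*\times B$ be the stabilizer of $\chi+h$. The restriction of $\chi+h$ to $\mathfrak b$ is $B$-invariant. So $\mathcal J$ is defined by the equations of $\mathcal P$ together with the equations $q_i=1$.

It follows that $\mathcal J\to\mathcal P^\circ$ is a base change of the isogeny $(w_0\alpha_i)_i:T\to\mathbb G_m^r$. In particular this map is faithfully flat, and $\mathcal J$ is flat over $S$. The fibre at $h=0$ is $Z\times J$, where $Z$ is the centre of $G$.

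The next lemma removes the inverted primes from the Yun–Zhu theorem.

**Lemma 2.** *The map $\tau$ induces an isomorphism $\mathcal O(\mathcal J)\cong\mathbf H$ over $\mathbb Z$.*

*Proof.* Both rings are torsion-free. By (Y3), $\tau$ induces an inclusion $\mathcal O(\mathcal J)\subset\mathbf H$ with torsion cokernel.

Where $\delta$ is invertible, the coadjoint orbit map $U\to h+\mathfrak b^\perp$ is an isomorphism. Indeed, it is triangular in root coordinates, with diagonal entries $\pm h(\beta^\vee)$. So over this locus $\mathcal J$ is $U$-conjugate to $T$. By (Y2) and localization, $\mathcal O(\mathcal J)[1/\delta]=\mathbf H[1/\delta]$.

Suppose $x\in\mathbf H$ and $y=px\in\mathcal O(\mathcal J)$ for a prime $p$. Then $\delta^ny\in p\,\mathcal O(\mathcal J)$ for some $n$. Since $G$ is simply connected, no coroot vanishes modulo $p$. By flatness, $\delta$ is then a nonzerodivisor on $\mathcal O(\mathcal J)/p$. So $y\in p\,\mathcal O(\mathcal J)$, and hence $x\in\mathcal O(\mathcal J)$. The cokernel is therefore zero. ∎

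## 4. Proof of Theorem A

Put $\Gamma_\lambda=H^0(\mathcal P,L_\lambda)$ for $\lambda\in\Lambda$. Evaluating sections on $\mathcal J$ gives maps $\Gamma_\lambda\to\mathbf H$ that respect products.

By Lemma 1, $\mathcal P_{\mathbb Q}$ and each $\mathcal P_{\mathbb F_p}$ are Cohen–Macaulay, with $\mathcal P^\circ$ dense. On these schemes a section that vanishes on $\mathcal J$ is therefore zero. As $\mathcal P$ is flat over $\mathbb Z$, we conclude that $\Gamma_\lambda$ is a *saturated* subgroup of $\mathbf H$: the map is injective with torsion-free cokernel.

The section $q_i$ maps to $1$. By (Y1) and the bijectivity of $\kappa_{\mathbb Z}$ in top degree, we can choose the sign of $\xi_i$ so that it maps to $[X_{\omega_i}]$.

### Schubert classes

For dominant $\mu$, the orbit $\mathrm{Gr}_\mu$ is an affine bundle over a flag variety $\check G/\check P_\mu$. Index the Schubert cells of this flag variety by the minimal representatives $w$ of $W/W_\mu$, so that the cell indexed by $w$ has codimension equal to the length of $w$. Let $X_\mu^w\subset\mathrm{Gr}$ be the closure of its preimage. The classes $[X^w_\mu]$ form the Schubert basis of $\mathbf H$.

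Put $\omega(w)=\sum_{ws_i<w}\omega_i$. Then $w$ is minimal in $wW_\mu$ exactly when $\mu-\omega(w)$ is dominant.

We need a factorization that goes back to Peterson (see [LS]). For dominant $\nu$,
$$[X_\mu^w]\,[X_\nu]=[X^w_{\mu+\nu}].\tag{3}$$
Here is a proof. The Pontryagin product on the left is the push-forward, under convolution, of the class of the twisted product $X_\mu^w\tilde\times X_\nu$. The convolution map $X_\mu\tilde\times X_\nu\to X_{\mu+\nu}$ is an isomorphism over $\mathrm{Gr}_{\mu+\nu}$. Over this orbit, projection to the first factor covers $\check G/\check P_{\mu+\nu}\to\check G/\check P_\mu$. The preimage of the Schubert variety indexed by $w$ is again the one indexed by $w$. So $X_\mu^w\tilde\times X_\nu$ maps birationally onto $X^w_{\mu+\nu}$, which gives (3).

For any $\lambda\in\Lambda$, let $R_\lambda\subset\mathbf H$ be the $S$-span of the classes $[X_\mu^w]$ with $\mu$ dominant and $\mu\le\lambda$. For dominant $\lambda$ this is $H_*^{\check T}(X_\lambda)$.

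**Lemma 3.** *Fix $\nu\in\Lambda$. Then $\Gamma_\lambda=R_\lambda$ for $\lambda=\nu+2n\rho$ and all large $n$.*

*Proof.* Both subgroups are saturated, so it suffices to compare them over $\mathbb Q$. By Serre vanishing, $(\Gamma_\lambda)_{\mathbb Q}$ is the image of $S_{\mathbb Q}\otimes\Delta(\lambda)^*$ for large $n$. By (Y1), this image lies in $(R_\lambda)_{\mathbb Q}$. At $h=0$ the map to $(R_\lambda)_{\mathbb Q}$ is the transpose of $\kappa_{\mathbb Q}$, so it is surjective. The graded Nakayama lemma finishes the proof. ∎

### Cohomology of all line bundles

**Proposition 4.** *For every $\lambda\in\Lambda$ we have $\Gamma_\lambda=R_\lambda$. The $S$-module $H^m(\mathcal P,L_\lambda)$ is free. It has a basis indexed by the triples $(w,a,b)\in W\times\mathbb Z^r\times\mathbb Z^r$ such that*
$$\lambda=\omega(w)+\sum_i(a_i\omega_i+b_i\alpha_i),\tag{4}$$
*where $a_i,b_i<0$ for exactly $m$ indices $i$, and $a_i,b_i\ge0$ for the others.*

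*Proof.* Consider $\Gamma=\bigoplus\Gamma_\lambda z^\lambda$ and $R=\bigoplus R_\lambda z^\lambda$ inside the group algebra $\mathbf H[\Lambda]$. Let the polynomial ring $A=S[\xi_1,\dots,\xi_r,q_1,\dots,q_r]$ act through
$$\xi_i\mapsto[X_{\omega_i}]z^{\omega_i},\qquad q_i\mapsto z^{\alpha_i}.$$
On $\Gamma$ this is multiplication by the sections of the same names.

The module $R$ has the $S$-basis $[X^w_\mu]z^{\mu+\beta}$, where $\mu-\omega(w)$ is dominant and $\beta\in\sum\mathbb N\alpha_i$. By (3), $R$ is therefore a free $A$-module on the elements
$$[X^w_{\omega(w)}]\,z^{\omega(w)},\qquad w\in W .$$

For $I\subset\{1,\dots,r\}$, let $\sum_{j\in I}n_j\alpha_j$ be the sum of the positive roots supported on $I$. Then
$$2\rho=\sum_{i\notin I}n_i\omega_i+\sum_{j\in I}n_j\alpha_j$$
with all coefficients positive integers. Put $\sigma_I=\prod_{i\notin I}\xi_i^{n_i}\prod_{j\in I}q_j^{n_j}$. These are sections of the ample bundle $L_{2\rho}$, so their nonvanishing loci are affine. By Lemma 1 these loci cover $\mathcal P$.

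Hence $\bigoplus_\lambda H^m(\mathcal P,L_\lambda)$ is the cohomology of the Čech complex of $\Gamma$ with respect to the $\sigma_I$. By Lemma 3, $\Gamma[1/\sigma]=R[1/\sigma]$ for every nonempty product $\sigma$ of the $\sigma_I$. So $\Gamma$ and $R$ have the same Čech complex.

In $\operatorname{Spec}A$, the loci $\sigma_I\ne0$ cover $\Omega=(\mathbb A^2\setminus0)^r_S$. Since $R$ is free over $A$,
$$\bigoplus_\lambda H^m(\mathcal P,L_\lambda)=R\otimes_AH^m(\Omega,\mathcal O).$$
By the Künneth formula, $H^m(\Omega,\mathcal O)$ is free over $S$ on the monomials $\xi^aq^b$ with the stated signs. For $m=0$ it equals $A$, which gives $\Gamma=R$. ∎

**Proof of A(1).** The statement on $H^0$ is part of Proposition 4. Suppose a triple in (4) has a nonempty set $I$ of negative indices, and put $\beta=\sum_{i\in I}b_i\alpha_i$. Since $(\beta,\beta)>0$, some $i\in I$ has $\langle\beta,\alpha_i^\vee\rangle\le-1$. For $j\notin I$ we have $\langle b_j\alpha_j,\alpha_i^\vee\rangle\le0$. Therefore
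$$\langle\lambda,\alpha_i^\vee\rangle\le1+a_i-1<0 .$$
So higher cohomology vanishes for dominant $\lambda$. Base change holds because $\mathcal P$ is flat and projective and all the cohomology modules are free.

**Proof of A(2).** Specialize to $h=0$. Then $H_*(X_\lambda;k)=H^0(\mathcal P_{0,k},L_\lambda)$ is a subcoalgebra and a $k$-module direct summand of $\mathcal O(Z_k\times J_k)$. It lies in the summand on which $Z$ acts by $\lambda$, and restriction identifies that summand with the coalgebra $\mathcal O(J_k)$.

Taking graded duals gives an algebra surjection $\operatorname{Dist}(J_k)\to H^*(X_\lambda;k)$. It restricts a distribution to the space of sections, so it is the map $u\mapsto u\cdot\mathrm{ev}_\lambda$.

**Proof of A(3).** Base change along the map $S\to k[t]$ defined by the line $th$. Halve homological degrees, so that $t$ has degree $-1$. Then $\mathbf H\otimes_Sk[t]$ is a graded torsion-free quotient of $\mathcal O(B_k)[t]$, with fibre $k[\Lambda]$ at $t=1$. Setting $t=1$ therefore identifies its degree $m$ part with $Q^m$.

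The submodule $R_\lambda\otimes_Sk[t]$ is a graded direct summand. By localization its fibre at $t=1$ is $k\Pi_\lambda$. So its degree $m$ part is $Q^m\cap k\Pi_\lambda$. Dually, $H^*_{\check T}(X_\lambda)\otimes_Sk[t]$ is the Rees algebra of $F_\bullet$. Now set $t=0$. ∎

This argument identifies $F_\bullet$ with the degree filtration on specialized equivariant cohomology. For $k=\mathbb C$ and $h=\rho$ it is therefore the filtration in (1), by [G, §3].

## 5. Proof of Theorem B

By (Y1) and Theorem A, the restriction map in B(3) is the transpose of $\kappa_k$, and the image of $\kappa_k$ is $\operatorname{Dist}(J_k)v_\lambda$. So B(2) and B(3) each say that $\kappa_k$ is injective for all $\lambda$.

### Good characteristic

The morphism $k_{X_\lambda}[d]\to\mathcal I_\lambda\otimes^Lk$ defines a section of $\mathcal H^{-d}(\mathcal I_\lambda\otimes^Lk)$. The support of this section is closed and contains $\mathrm{Gr}_\lambda$, so it is all of $X_\lambda$. The morphism is therefore injective on all stalk cohomology.

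By the parity theorem, the stalks of its cone lie in degrees congruent to $d$ modulo $2$. The cone is constructible for an affine paving, so its hypercohomology has the same parity. The long exact sequence shows that $\kappa_k$ is injective.

### Bad characteristic, except $(G_2,2)$ and $(F_4,3)$

Let $p=\operatorname{char}k$, and let $\lambda$ be the highest short root. Then $X_\lambda\setminus\mathrm{Gr}_\lambda$ is a point. Near this point, $X_\lambda$ is the closure of the minimal nilpotent orbit $\mathbb O$ of $\check G$.

Here $\mathcal I_\lambda[-d]=\tau_{\le d-2}Rj_*\mathbb Z$, where $\tau_{\le}$ is truncation. Since $X_\lambda$ has no odd cohomology, the long exact sequence gives
$$\operatorname{coker}\big(\kappa_{\mathbb Z}\text{ in degree }i\big)=H^i(\mathbb O;\mathbb Z)\qquad(i\text{ even},\ 0<i<d).$$
Juteau [J, §3] computed these groups. In the simply laced types, $H^{d-2p}(\mathbb O;\mathbb Z)$ has $p$-torsion for each bad prime $p$. In the other types, $H^{d-2}(\mathbb O;\mathbb Z)$ has $\ell$-torsion. In these cases $\kappa_k=\kappa_{\mathbb Z}\otimes k$ is not injective.

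### The two remaining cases

Let $\lambda$ be the highest root, so that $\Delta(\lambda)_k=\mathfrak g_k$. The $d_i$ are units in $k$. After conjugation by $T(k)$, the Chern class $c_1$ in (Y3) acts by $\operatorname{ad}e$ with $e=\sum e_i$.

It suffices to find $n$ with $(\operatorname{ad}e)^nv_\lambda=0$ and $(\operatorname{ad}e)^n\ne0$. Then $c_1^n$ is a nonzero element of $\ker\kappa_k$.

Write positive roots by their coefficients in Bourbaki's numbering, and let $[\gamma]$ be a root vector for $-\gamma$. In Lusztig's canonical Chevalley basis [Ge], if $\gamma-\alpha_i$ is a root then
$$\operatorname{ad}(e_i)[\gamma]=(1+m)[\gamma-\alpha_i],\qquad m=\max\{j:\gamma+j\alpha_i\text{ is a root}\}.$$
Arrows below denote $\operatorname{ad}e$.

*Type $G_2$, $p=2$.* We have
$$[32]\mapsto[31]\mapsto[21]\mapsto2[11]=0,$$
whereas
$$[11]\mapsto f_1+f_2\mapsto\alpha_1^\vee+\alpha_2^\vee\mapsto e_1+e_2\ne0 .$$
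So $n=3$ works.

*Type $F_4$, $p=3$.* We have
$$\begin{aligned}{}[2342]&\mapsto[1342]\mapsto[1242]\mapsto[1232]\mapsto2[1222]+[1231]\mapsto2[1122]\\&\mapsto2[0122]+2[1121]\mapsto[0121]+2[1111]+[1120]\mapsto0,\end{aligned}$$
whereas
$$\begin{aligned}{}[1231]&\mapsto[1221]\mapsto[1121]+2[1220]\mapsto[0121]+[1111]+[1120]\\&\mapsto2[0111]+2[1110]\mapsto2[0011]+[0110]+[1100]\mapsto2[0001]+[1000].\end{aligned}$$
Applying $(\operatorname{ad}e)^2$ to the last vector gives $e_1$ the coefficient $\pm2\ne0$. So $n=8$ works. ∎

## 6. Proof of Theorem C

All coefficients are now complex. Put $E=\mathbb C[\mathfrak g^*]$, with generators in degree $2$, and let $\Sigma$ be a Kostant slice through $\chi$.

We use the derived Satake theorem [BF, Theorems 4 and 5]. It gives an equivalence $\Psi$ from perfect $G$-equivariant dg $E$-modules to the $\check G[[t]]$-equivariant derived category of $\mathrm{Gr}$. It is linear over $E^G=H^*_{\check G}(\mathrm{pt})$, and it satisfies
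$$\Psi(V\otimes E)=\mathrm{IC}(V),\qquad H^*_{\check G}(\Psi N)=H^*(N)|_\Sigma .$$
The triangulated functor $\Psi N\mapsto N\otimes^L_E\mathbb C$ sends $\mathrm{IC}(V)$ to $V$, so it is t-exact. Hence
$${}^p\mathcal H^j(\Psi N)=\mathrm{IC}\big(H^j(N\otimes^L_E\mathbb C)\big).\tag{5}$$

Put $M=\Gamma(Y,L_{\lambda^*})$. This module is finitely generated because $\pi$ is projective. Put $K=\Psi M$.

**Step 1: $H^m(Y,L_{\lambda^*})=0$ for $m>0$.** The linear forms $f_{i^*}$ on $\mathfrak m^\perp$ define simple normal crossing divisors $D_i\subset Y$, with $\mathcal O(D_i)=L_{\alpha_i}$. The canonical bundle of $Y$ is associated with $\det(\operatorname{Lie}U^-/\mathfrak m)$. So $K_Y=-\sum D_i$.

Write $2\rho=\sum c_i\alpha_i$, and put $D=\sum(1-\epsilon c_i)D_i$ for a small rational $\epsilon>0$. The coefficients of $D$ lie in $(0,1)$. The class $L_{\lambda^*}-(K_Y+D)$ equals $L_{\lambda^*+2\epsilon\rho}$, which is $\pi$-ample. Relative Kawamata–Viehweg vanishing gives the claim.

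**Step 2: the perverse cohomology of $K$.** Resolve $\mathcal O_Y$ on $\mathcal B\times\mathfrak g^*$ by the Koszul complex $\wedge^\bullet\mathcal M\otimes E$. Its differential vanishes at $0\in\mathfrak g^*$. By Step 1, the part of $\operatorname{Tor}^E_i(M,\mathbb C)$ of internal degree $2n$ is $H^{n-i}(\mathcal B,\wedge^n\mathcal M\otimes L_{\lambda^*})$. This part has total degree $2n-i$. By (5), ${}^p\mathcal H^j(K)$ is the right side of (2).

Filter $\wedge^n\mathcal M$ by line bundles and apply Bott's theorem. Every constituent $V_\mu$ satisfies $\mu+\rho=w(\lambda+\rho-\langle\Theta\rangle)$ for some $w$ and $\Theta$. Since $\rho-\langle\Theta\rangle$ is a weight of $V_\rho$, we get $\mu\le\lambda$. So $K$ is supported on $X_\lambda$.

If all $\lambda-\langle\Theta\rangle$ are dominant, the same filtration gives the explicit sum in the theorem.

**Step 3: a morphism $K\to\omega_{X_\lambda}[-d]$.** The fibre $\pi^{-1}(\chi)=\mathcal P_{0,\mathbb C}$ has dimension $r=\dim Y-\dim\mathfrak g$. So $\pi$ is flat over a $G\times\mathbb G_m$-stable neighbourhood of $\chi$, and such a neighbourhood contains $\Sigma$. By Step 1 and base change, $H^*_{\check G}(K)=M|_\Sigma$ is a free graded $H^*_{\check G}(\mathrm{pt})$-module, and
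$$H^*(K)=H^0(\mathcal P_{0,\mathbb C},L_{\lambda^*}).$$
By Theorem A this space has dimension $|\Pi_\lambda|$.

The degree zero part of $M$ is $V_\lambda$. This gives a morphism $a:\mathrm{IC}_\lambda\to K$, which on cohomology restricts sections from $\mathcal B$ to $\mathcal P_0$. The highest and lowest weight sections both restrict nontrivially, since they give the point class and the fundamental class of $X_{\lambda^*}$. In particular $H^d(a)\ne0$.

By freeness, the equivariant direct image of $K$ to a point is a sum of shifted constant sheaves. By Verdier duality, the natural map
$$\operatorname{Hom}(K,\omega_{X_\lambda}[-d])\to H^d(K)^*$$
is therefore surjective. Choose $b:K\to\omega_{X_\lambda}[-d]$ with $ba\ne0$.

The space $\operatorname{Hom}(\mathrm{IC}_\lambda,\omega_{X_\lambda}[-d])$ is one-dimensional. So $H^*(ba)$ is a nonzero multiple of the transpose of $\kappa_{\mathbb C}$, and is surjective. Thus $H^*(b)$ is a surjection between spaces of dimension $|\Pi_\lambda|$. Hence $b$ is an isomorphism on cohomology, and so also on equivariant cohomology.

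**Step 4: $b$ is an isomorphism.** The cohomology of the dg module corresponding to $\omega_{X_\lambda}[-d]$ is
$$N=\bigoplus_\mu V_\mu\otimes\operatorname{Ext}^*(\mathrm{IC}_\mu,\omega_{X_\lambda}[-d]).$$
By Step 3, the map $\beta:M\to N$ induced by $b$ is an isomorphism over $G\Sigma=\mathfrak g^*_{\rm reg}$.

Filter each Ext group by the spherical orbits. The stalks of $\mathrm{IC}_\mu$ satisfy parity vanishing. So the pieces are sums of shifts of the modules $H^*_{\check G}(\check G/\check P_\nu)$, all in one parity, and the connecting maps vanish. Therefore $N$ is free over $E^G$.

An element of $N$ supported on the irregular locus is killed by a power of the discriminant, so it is zero. Hence $N\to\Gamma(\mathfrak g^*_{\rm reg},N)$ is injective.

By Kostant's theorem, an element of $\mathfrak m^\perp$ that is nonzero on every $f_i$ is regular. Each hyperplane $f_i=0$ in $\mathfrak m^\perp$ contains $\mathfrak t^*$, and so contains regular elements. The complement of $\pi^{-1}(\mathfrak g^*_{\rm reg})$ therefore has codimension at least $2$ in the smooth variety $Y$. This gives $M=\Gamma(\mathfrak g^*_{\rm reg},M)$.

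We obtain an injection
$$N\hookrightarrow\Gamma(\mathfrak g^*_{\rm reg},N)\cong\Gamma(\mathfrak g^*_{\rm reg},M)=M$$
that is left inverse to $\beta$. So $\beta$ is an isomorphism, and $K\cong\omega_{X_\lambda}[-d]$. Formula (2) follows from Step 2 by Verdier duality, since each $\mathrm{IC}_\mu$ is self-dual. ∎
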